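\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\sB}{{\mathscr B}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sK}{{\mathscr K}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rM}{{\rm M}}
\newcommand{\mL}{{\rm mL}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\vrk}{vrk}
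\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Sofic Mean Length and Mean Dimension Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, mutually independent proofs of the three principal theorems of Li and Liang on sofic mean length.

The main simplification concerns the equality of the relative mean dimensions of an algebraic action with the relative von Neumann-L\"uck rank. We express this rank through the positive index of a Hermitian form, and obtain both bounds for mean dimension from that form. Neither mean length nor L\"uck approximation is needed. We also derive the addition formula by interchanging two infima, and the stable finiteness of sofic group rings over left Noetherian rings by counting uniform dimension.
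\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{S-introduction}

Length functions go back to Northcott and Reufel \cite{NR}. They measure the modules over a unital ring $R$ in a way that is additive along short exact sequences. For a sofic group $\Gamma$, Li and Liang \cite{LL19} turned each length function $\rL$ into an invariant $\mL_{\Sigma,\omega}(\cM_1|\cM_2)$ of pairs of $R\Gamma$-modules $\cM_1\subseteq\cM_2$, the relative mean length. It is computed along a sofic approximation $\Sigma$ and an ultrafilter $\omega$. They proved an addition formula for it and deduced two further theorems, one in ring theory and one in dynamics.

The purpose of this paper is to give simpler proofs of these three results in their full generality. They carry the same numbers here as in \cite{LL19}. The first is the addition formula.

\begin{theorem} \label{T-addition}
All locally $\rL$-finite $R\Gamma$-modules $\cM_1\subseteq\cM_2\subseteq\cM_3$ satisfy
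$$\mL_{\Sigma,\omega}(\cM_2|\cM_3)=\mL_{\Sigma,\omega}(\cM_1|\cM_3)+\mL_{\Sigma,\omega}(\cM_2/\cM_1|\cM_3/\cM_1).$$
\end{theorem}

Li and Liang establish the two inequalities by separate estimates. Li later obtained the corresponding formula for bivariant Sylvester rank functions \cite[Theorem 3.4]{Li21}. We keep the key observation of \cite{LL19}, that each finite stage of the construction sees only a finite length part of $\cM_1$. We replace the estimates by one exact identity and an interchange of two infima.

The second result concerns group rings. A unital ring is {\it stably finite} if $ab=1$ implies $ba=1$ for square matrices $a,b$ over it.

\begin{theorem} \label{T-finite}
Let $\Gamma$ be sofic. If $R$ is left Noetherian, or more generally has finite left uniform dimension, then $R\Gamma$ is stably finite.
\end{theorem}

The case of division rings is due to Elek and Szab\'o \cite{ES04}. For Noetherian rings, the proof in \cite{LL19} combines Theorem~\ref{T-addition} with transfinite Krull dimension. Virili \cite{Virili} found a shorter proof, which applies a counting argument of Weiss \cite{Weiss} to objects of finite length and reduces to that case by localizing along the Gabriel filtration. Our packing step is the one used in \cite{Weiss,ES04,Virili}. By counting uniform dimension instead of length we dispense with the reduction altogether.

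The third result has by far the longest original proof, and it is the one we simplify most. It concerns the mean dimensions of Gromov \cite{Gromov} and Lindenstrauss-Weiss \cite{LW}, in the sofic form due to Li \cite{Li13}. For a countable $\Zb\Gamma$-module $\cM$, write $\widehat{\cM}$ for the Pontryagin dual with its induced $\Gamma$-action.

\begin{theorem} \label{T-mdim}
For a countable sofic group $\Gamma$ and countable $\Zb\Gamma$-modules $\cM_1\subseteq\cM_2$, the relative metric mean dimension, mean topological dimension and von Neumann-L\"uck rank agree:
$$\mdim_{\Sigma,\omega,\rM}(\widehat{\cM_1}|\widehat{\cM_2})=\mdim_{\Sigma,\omega}(\widehat{\cM_1}|\widehat{\cM_2})=\vrk(\cM_1|\cM_2).$$
The common value equals $\mdim_{\Sigma,\omega,\rM}(\widehat{\cM_1},\rho|\widehat{\cM_2})$ for some translation-invariant compatible metric $\rho$ on $\widehat{\cM_1}$.
\end{theorem}

Amenable groups were treated in \cite{LL18}. When $\cM_1=\cM_2$, Hayes \cite{Hayes} computed the metric mean dimension for finitely generated modules, and the mean topological dimension for finitely presented modules when $\Sigma$ comes from finite quotients. The only earlier proof of the full theorem known to us is that of \cite{LL19}. It first identifies $\vrk$ with a mean length, using Theorem~\ref{T-addition} and the sofic L\"uck approximation theorem \cite{Thom}. It then identifies this mean length with the mean dimensions, using an addition inequality for metric mean dimension and passing from free modules through finitely presented and finitely generated ones to general pairs.

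Our proof omits all of these steps. Suppose that a finite column $a$ in $\cM_1$ is written as $a=Pb$, where the column $b$ in $\cM_2$ satisfies some relations $fb=0$. Consider the Hermitian form
$$\|Px\|^2-\|fx\|^2.$$
We show that the rank of $a$ relative to $\cM_2$ is the infimum of the positive indices of such forms (Proposition~\ref{P-index}). In a sofic model, the positive subspace consists of approximate solutions of the relations, and $P$ is injective on it. This gives the lower bound for mean dimension. On the complementary subspace, $Px$ is controlled by the error in the relations. This gives the upper bound. The dimensions of kernels never have to be approximated, so convergence of moments is enough. Moreover, the argument applies directly to an arbitrary pair $\cM_1\subseteq\cM_2$.

Several of the surrounding ideas are borrowed. Spectral subspaces and convergence of moments were used to compute metric mean dimension by Hayes \cite{Hayes}. Approximately equivariant maps built from real-valued homomorphisms, and metrics with rapidly decreasing weights, occur in \cite[Lemmas 10.3 and 9.10]{LL19}. We also need the comparison between the two mean dimensions \cite[Theorem 4.2]{LW}, \cite[Theorem 6.1]{Li13}. It is usually proved by choosing a random point of a cube and retracting successively onto lower skeleta; see \cite{Barak} for a recent account. We include a proof which keeps the random choice and writes down the required cover directly.

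Section~\ref{S-preliminary} collects the definitions. Theorems~\ref{T-addition} and \ref{T-finite} are proved in Sections~\ref{S-addition} and \ref{S-finite}, neither of which is used afterwards. Section~\ref{S-index} contains the index formula and Section~\ref{S-covers} two lemmas on open covers. These are combined in Section~\ref{S-mdim} to prove Theorem~\ref{T-mdim}.

All rings below are unital and all modules are left modules. We put $[d]=\{1,\dots,d\}$ and $\Tb=\Rb/\Zb$, and write $|t|$ for the distance from $t\in\Tb$ to $0$.

\section{Preliminaries} \label{S-preliminary}

\subsection{Length functions}

Let $\sF(\sM)$ be the directed set of finitely generated $R$-submodules of an $R$-module $\sM$. A {\it length function} assigns to each $\sM$ a value $\rL(\sM)\in[0,+\infty]$, vanishes at the zero module, is additive along short exact sequences, and satisfies $\rL(\sM)=\sup_{\sA\in\sF(\sM)}\rL(\sA)$. One calls $\sM$ {\it locally $\rL$-finite} if $\rL$ is finite on $\sF(\sM)$.

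\subsection{von Neumann-L\"uck rank}

The $m\times n$ matrices over the group von Neumann algebra $\cL\Gamma$ are the bounded operators $\ell^2(\Gamma)^n\to\ell^2(\Gamma)^m$ commuting with right translations. Their spectral projections and polar decompositions are again given by matrices over $\cL\Gamma$. Left multiplication embeds $\Zb\Gamma$ in $\cL\Gamma$. The canonical trace $\tr$, which on $\Zb\Gamma$ is the coefficient of the identity $e_\Gamma$, is extended to square matrices by summing over the diagonal. It is normal, and $\tr(v^*v)=\tr(vv^*)$.

The only fact we need about the dimension $\dim_{\cL\Gamma}$ is that it is a length function on $\cL\Gamma$-modules with $\dim_{\cL\Gamma}((\cL\Gamma)^{1\times n}p)=\tr p$ for every projection $p\in M_n(\cL\Gamma)$ \cite[Theorem 6.7]{Luck}. For $\Zb\Gamma$-modules $\cM_1\subseteq\cM_2$, the rank $\vrk(\cM_1|\cM_2)$ is the dimension of the image of $\cL\Gamma\otimes_{\Zb\Gamma}\cM_1$ in $\cL\Gamma\otimes_{\Zb\Gamma}\cM_2$.

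For a column $a\in\cM^k$, let $\bar a$ be the column with entries $1\otimes a_j\in\cL\Gamma\otimes_{\Zb\Gamma}\cM$, and let $\vrk(a|\cM)$ be the dimension of the $\cL\Gamma$-module which these entries generate. As $\dim_{\cL\Gamma}$ is a length function,
\begin{equation} \label{E-sup}
\vrk(\cM_1|\cM_2)=\sup\{\vrk(a|\cM_2): k\ge1,\ a\in\cM_1^k\}.
\end{equation}

\subsection{Sofic groups}

A {\it sofic approximation} of $\Gamma$ is a net $\Sigma$ of maps $\sigma_i:\Gamma\to\Sym(d_i)$, with $d_i\to\infty$, having two properties. For all $s,t\in\Gamma$, the permutations $\sigma_{i,s}\sigma_{i,t}$ and $\sigma_{i,st}$ differ at $o(d_i)$ points. For $s\ne t$, the permutations $\sigma_{i,s}$ and $\sigma_{i,t}$ agree at $o(d_i)$ points. A group is {\it sofic} if it has such an approximation. We fix $\Sigma$, together with an ultrafilter $\omega$ on its index set containing every tail. In Theorem~\ref{T-mdim} the net is a sequence.

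Given $\sigma:\Gamma\to\Sym(d)$, we abbreviate $\sigma_s(v)$ to $sv$ and identify $\sigma_s$ with the permutation matrix defined by $(\sigma_sx)_{sv}=x_v$. For $f=\sum_sf_ss\in R\Gamma$, put $\sigma(f)=\sum_sf_s\sigma_s\in M_d(R)$. For a matrix $f$ over $R\Gamma$, define $\sigma(f)$ entry by entry.

\subsection{Mean dimensions} \label{SS-mdim}

The {\it order} $\ord(\cU)$ of a finite open cover $\cU$ is one less than the largest number of its members having a common point. Let $\cD(\cU)$ be the least order of a finite open refinement of $\cU$. For a cover $\cU$ of $Y$, let $\cU^d$ be the product cover of $Y^d$. For a pseudometric $\rho$ on $Y$, let $\rho_\infty$ be the maximum of the $\rho$-distances between corresponding coordinates in $Y^d$. For $Z\subseteq Y^d$, let $N_\varepsilon(Z,\rho_\infty)$ be the largest size of an {\it $\varepsilon$-separated} subset of $Z$, meaning one whose distinct points are at distance $>\varepsilon$.

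Let $\cM_1\subseteq\cM_2$ be countable $\Zb\Gamma$-modules, and set $X=\widehat{\cM_2}$ and $Y=\widehat{\cM_1}$. The action is given by $(sx)(c)=x(s^{-1}c)$, and restriction maps $X$ onto $Y$. Choose a compatible metric $\rho_X$ on $X$. For finite $F\subseteq\Gamma$ and $\delta>0$, put
$$\Map(\rho_X,F,\delta,\sigma)=\Big\{\varphi\in X^d:\frac1d\sum_{v\in[d]}\rho_X(s\varphi_v,\varphi_{sv})^2\le\delta^2\text{ for all }s\in F\Big\}.$$
Let $Z_i(F,\delta)$ be the image of $\Map(\rho_X,F,\delta,\sigma_i)$ in $Y^{d_i}$. It is compact and contains $0$. Following \cite[Sections 8 and 9]{LL19}, define
\begin{align*}
\mdim_{\Sigma,\omega}(Y|X)&=\sup_{\cU}\inf_{F,\delta}\lim_{i\to\omega}\frac{1}{d_i}\cD(\cU^{d_i}|_{Z_i(F,\delta)}),\\
h^\varepsilon(\rho|X)&=\inf_{F,\delta}\lim_{i\to\omega}\frac1{d_i}\log N_\varepsilon(Z_i(F,\delta),\rho_\infty),\\
\mdim_{\Sigma,\omega,\rM}(Y,\rho|X)&=\varliminf_{\varepsilon\to0}\frac{h^\varepsilon(\rho|X)}{|\log\varepsilon|}.
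\end{align*}
Here $\cU$ runs over the finite open covers of $Y$, and $\rho$ is a continuous pseudometric on $Y$. The infimum of the last quantity over compatible metrics $\rho$ is $\mdim_{\Sigma,\omega,\rM}(Y|X)$. None of these depends on $\rho_X$, by uniform continuity and Chebyshev's inequality (see \cite[Lemma 2.9]{Li13}).

The permutation $\sigma_{i,e_\Gamma}$ moves only $o(d_i)$ points. Replacing it by the identity gives another sofic approximation, and leaves each $Z_i(F,\delta)$ unchanged for large $i$. From Section~\ref{S-finite} on we therefore assume that $\sigma_{e_\Gamma}$ is always the identity.

\section{Addition formula} \label{S-addition}

In this section we recall mean length and establish Theorem~\ref{T-addition}.

Let $\cM$ be a locally $\rL$-finite $R\Gamma$-module. The pairs $\beta=(\sB,F)$, with $\sB\in\sF(\cM)$ and $F\subseteq\Gamma$ finite, are directed by inclusion. Write $\delta_vb\in\cM^{d_i}$ for the vector with entry $b$ at $v$ and zeros elsewhere. Let $\sK_i(\beta)$ be the $R$-module generated by $\delta_vb-\delta_{sv}sb$ for $v\in[d_i]$, $b\in\sB$ and $s\in F$. For $\sA\in\sF(\cM)$ and any $R$-submodule $\sC$ of $\cM$, put
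$$\lambda_\beta(\sA,\sC)=\lim_{i\to\omega}\frac1{d_i}\rL\big(\text{image of }\sA^{d_i}\text{ in }\cM^{d_i}/(\sC^{d_i}+\sK_i(\beta))\big).$$
This is at most $\rL(\sA)$, and it decreases as $\beta$ or $\sC$ increases. Set
$$\lambda(\sA,\sC)=\inf_\beta\lambda_\beta(\sA,\sC)=\lim_\beta\lambda_\beta(\sA,\sC).$$
The {\it mean length} of an $R\Gamma$-submodule $\cM'$ relative to $\cM$ \cite[Definition 3.1]{LL19} is
$$\mL_{\Sigma,\omega}(\cM'|\cM)=\sup_{\sA\in\sF(\cM')}\lambda(\sA,0).$$

\begin{proof}[Proof of Theorem~\ref{T-addition}]
Take $\cM=\cM_3$. Finitely generated submodules of a quotient lift to finitely generated submodules, so the definition gives
\begin{equation} \label{E-quotient}
\mL_{\Sigma,\omega}(\cM_2/\cM_1|\cM_3/\cM_1)=\sup_{\sA\in\sF(\cM_2)}\lambda(\sA,\cM_1).
\end{equation}
Let $\sA\in\sF(\cM_2)$ and $\sC\in\sF(\cM_1)$. Additivity of $\rL$, followed by the limits in $i$ and $\beta$, gives
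\begin{equation} \label{E-chain}
\lambda(\sA+\sC,0)=\lambda(\sC,0)+\lambda(\sA,\sC).
\end{equation}

For fixed $\beta=(\sB,F)$, the module $\sD=\cM_1\cap(\sA+\sB+\sum_{s\in F}s\sB)$ has finite length. An element of $\cM_1^{d_i}$ congruent modulo $\sK_i(\beta)$ to an element of $\sA^{d_i}$ lies in $\sD^{d_i}$. Thus $\lambda_\beta(\sA,\cM_1)=\lambda_\beta(\sA,\sD)$. For $\sC\in\sF(\sD)$ we have $\lambda_\beta(\sA,\sC)\le\lambda_\beta(\sA,\sD)+\rL(\sD/\sC)$, and $\rL(\sD/\sC)=\rL(\sD)-\rL(\sC)$ can be made arbitrarily small. Hence
$$\inf_{\sC\in\sF(\cM_1)}\lambda_\beta(\sA,\sC)=\lambda_\beta(\sA,\cM_1).$$
Take the infimum over $\beta$ and interchange the two infima. We find that $\lambda(\sA,\sC)$ decreases to $\lambda(\sA,\cM_1)$ as $\sC$ increases through $\sF(\cM_1)$. In this limit \eqref{E-chain} becomes
$$\sup_{\sC\in\sF(\cM_1)}\lambda(\sA+\sC,0)=\mL_{\Sigma,\omega}(\cM_1|\cM_3)+\lambda(\sA,\cM_1).$$
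Now take the supremum over $\sA$ and use \eqref{E-quotient}.
\end{proof}

\section{Stable finiteness} \label{S-finite}

In this section we obtain Theorem~\ref{T-finite} by counting direct summands.

The {\it uniform dimension} $\udim\sM$ is the supremum of the integers $k$ such that $\sM$ contains a direct sum of $k$ nonzero submodules. It is clearly monotone under inclusion. It is also additive on finite direct sums, and finite for Noetherian modules \cite[Section 6A]{Lam}.

\begin{proof}[Proof of Theorem~\ref{T-finite}]
Left ideals of $M_n(R)$ are $R$-submodules of $R^{n^2}$, so $M_n(R)$ also has finite left uniform dimension. Since $M_n(R\Gamma)=M_n(R)\Gamma$, it suffices to consider $a,b\in R\Gamma$ with $ab=1$. Put $c=1-ba$, so that $cb=0$. Suppose that the support of $c$ has size $\kappa\ge1$.

Let $\alpha_v,\gamma_v\in R^{1\times d_i}$ be the $v$th rows of $\sigma_i(a)$ and $\sigma_i(c)$. Let $W$ be the set of $v\in[d_i]$ for which $\alpha_v\sigma_i(b)$ is the $v$th standard basis vector, $\gamma_v\sigma_i(b)=0$, and $\gamma_v\ne0$. By the two properties of $\Sigma$ we have $|W|/d_i\to1$. Every row and column of $\sigma_i(c)$ has at most $\kappa$ nonzero entries. A greedy choice therefore gives $V\subseteq W$, with $|V|\ge|W|/\kappa^2$, such that the rows $\gamma_v$ for $v\in V$ have disjoint supports.

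Suppose that $\sum_{v\in W}r_v\alpha_v+\sum_{v\in V}r'_v\gamma_v=0$. Right multiplication by $\sigma_i(b)$ shows that every $r_v$ is zero. Disjointness of the supports then shows that every $r'_v\gamma_v$ is zero. So $R^{d_i}$ contains a copy of $R^{|W|}\oplus\bigoplus_{v\in V}R\gamma_v$, and
$$|W|\,(\udim R+\kappa^{-2})\le d_i\udim R.$$
This contradicts $|W|/d_i\to1$. Hence $c=0$.
\end{proof}

\section{Positive index and von Neumann-L\"uck rank} \label{S-index}

In this section we express the relative rank through Hermitian forms, and transfer these forms to the sofic approximation.

\begin{definition} \label{D-index}
For $P\in M_{k,n}(\Zb)$ and $f\in M_{m,n}(\Zb\Gamma)$, set $T=P^*P-f^*f$. The {\it positive index} of $(P,f)$ is
$$\ind(P,f)=\tr 1_{(0,\infty)}(T).$$
\end{definition}

\begin{proposition} \label{P-index}
Let $\cM$ be a $\Zb\Gamma$-module and $a\in\cM^k$.
\begin{enumerate}
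\item If some $b\in\cM^n$ satisfies $Pb=a$ and $fb=0$ modulo $\Zb$-torsion, then $\vrk(a|\cM)\le\ind(P,f)$.
\item For every $\eta>0$ there are $n\ge k$, $b\in\cM^n$ and $f\in M_{m,n}(\Zb\Gamma)$ such that, with $P=(I_k\ \ 0)$, one has $Pb=a$, $fb=0$ and $\ind(P,f)<\vrk(a|\cM)+\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts $p$ denotes $1_{(0,\infty)}(T)$.

(1). We use the factorization argument of Douglas \cite{Douglas}. For $\xi\in\ker p$ one has $\|P\xi\|\le\|f\xi\|$. Thus $f\xi\mapsto P\xi$ extends to a contraction on the closure of $f(\ker p)$. Extend it by zero on the orthogonal complement. The resulting operator $w$ commutes with right translations, so $w\in M_{k,m}(\cL\Gamma)$. By construction $P-wf=(P-wf)p$.

Torsion elements vanish in $\cL\Gamma\otimes_{\Zb\Gamma}\cM$, and hence
$$\bar a=(P-wf)\bar b=(P-wf)p\,\bar b.$$
So the entries of $\bar a$ lie in the image of $(\cL\Gamma)^{1\times n}p$ under $u\mapsto u\bar b$. This image has dimension at most $\tr p$.

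(2). Put $r=\vrk(a|\cM)$. The module of rows in $(\cL\Gamma)^{1\times k}$ which annihilate $\bar a$ has dimension $k-r$. Choose finitely many such rows generating a submodule of dimension $>k-r-\eta$, and let $u$ be the matrix which they form. This submodule lies in $(\cL\Gamma)^{1\times k}1_{(0,\infty)}(u^*u)$. By normality, for small $t>0$ the projection $q=1_{(t,\infty)}(u^*u)$ satisfies $\tr q>k-r-\eta$. As $q$ is a left multiple of $u^*u$, we have $q\bar a=0$.

Present $\cM$ as a quotient of a free $\Zb\Gamma$-module whose first $k$ basis vectors map to $a_1,\dots,a_k$. By right exactness of the tensor product, the rows of $q$, padded with zeros, are $\cL\Gamma$-linear combinations of finitely many relations of this presentation. These relations involve finitely many generators. We thus obtain a column $b$ beginning with $a$, a matrix $f$ over $\Zb\Gamma$ and a matrix $w$ over $\cL\Gamma$ such that
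$$fb=0\quad\text{and}\quad qP=wf.$$
Multiplying $f$ and dividing $w$ by a large integer, we may assume that $\|w\|\le1$. Then $P^*qP\le f^*f$, so that $T\le P^*(1-q)P$. Consequently $(1-q)P$ is injective on the range of $p$. The partial isometry $v$ in the polar decomposition of $(1-q)Pp$ therefore satisfies $v^*v=p$ and $vv^*\le1-q$. This gives $\tr p\le k-\tr q<r+\eta$.
\end{proof}

For $x$ in $(\Rb^d)^n$ or $(\Tb^d)^n$, write
$$\|x\|_2=\Big(\frac1d\sum_{j,v}|x_{j,v}|^2\Big)^{1/2}\quad\text{and}\quad\|x\|_\infty=\max_{j,v}|x_{j,v}|.$$
Scalar matrices such as $P$ act on columns with entries in $\Rb^d$ in the usual way. Given $\sigma:\Gamma\to\Sym(d)$, consider the symmetric operator $T_\sigma=P^*P-\sigma(f)^*\sigma(f)$ on $(\Rb^d)^n$. Its quadratic form is $\|Px\|_2^2-\|\sigma(f)x\|_2^2$.

\begin{lemma} \label{L-moments}
For every $t>0$,
$$\lim_{i\to\omega}\frac{\rank 1_{[t,\infty)}(T_{\sigma_i})}{d_i}\le\ind(P,f)\le\lim_{i\to\omega}\frac{\rank 1_{(0,\infty)}(T_{\sigma_i})}{d_i}.$$
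\end{lemma}

\begin{proof}
The proportion of points fixed by a given word in the $\sigma_{i,s}^{\pm1}$ tends to $1$ if the word is trivial in $\Gamma$, and to $0$ otherwise. Expanding powers, we get $d_i^{-1}\Tr(T_{\sigma_i}^l)\to\tr(T^l)$ for every $l\ge0$. The operators $T_{\sigma_i}$ are uniformly bounded, so the Weierstrass theorem yields $d_i^{-1}\Tr g(T_{\sigma_i})\to\tr g(T)$ for every continuous $g$. For the first inequality take $1_{[t,\infty)}\le g\le1_{(0,\infty)}$. For the second let $g$ increase to $1_{(0,\infty)}$.
\end{proof}

\section{Two estimates for open covers} \label{S-covers}

In this section we bound the order of a cover from below and from above. The first lemma is Gromov's form of the Lebesgue covering theorem \cite{Gromov}, with its standard proof.

\begin{lemma} \label{L-ball}
Let $K$ be the closed ball of radius $r>0$ about $0$ in a finite-dimensional real normed space $V$. Every finite open cover $\cV$ of $K$ by sets of diameter at most $r/2$ has order at least $\dim V$.
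\end{lemma}

\begin{proof}
Choose a point $x_U$ in each nonempty $U\in\cV$ and a partition of unity $(\psi_U)$ subordinate to $\cV$. The map $g(x)=\sum_U\psi_U(x)x_U$ moves points by at most $r/2$. If $\|y\|\le r/2$, then $x\mapsto y+x-g(x)$ maps $K$ into itself, and Brouwer's fixed point theorem gives $y\in g(K)$. So $g(K)$ has nonempty interior. But $g(K)$ lies in finitely many affine subspaces of dimension at most $\ord(\cV)$.
\end{proof}

The second lemma is a finite form of the Lindenstrauss-Weiss comparison.

\begin{lemma} \label{L-comparison}
Let $\cU$ be a finite open cover of a compact metric space $(Y,\rho)$. There is a constant $C$ such that, for all $d\ge1$, nonempty closed $Z\subseteq Y^d$ and $0<\varepsilon<1$,
$$\cD(\cU^d|_Z)\,|\log\varepsilon|\le\log N_\varepsilon(Z,\rho_\infty)+Cd.$$
\end{lemma}

\begin{proof}
Write $\cU=\{U_1,\dots,U_l\}$. We may assume that no $U_j$ is all of $Y$. Choose $\Lambda\ge1$ such that $\Lambda\max_j\rho(y,Y\setminus U_j)\ge2$ for all $y\in Y$. Define $G:Z\to\Rb^{ld}$ by $G(z)_{j,v}=\Lambda\rho(z_v,Y\setminus U_j)$. This map is $\Lambda$-Lipschitz for the maximum metrics. By the choice of $\Lambda$, any subset of $Z$ whose image has diameter $<2$ lies in a member of $\cU^d$.

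Let $S$ be a maximal $\varepsilon$-separated subset of $Z$. For $\theta\in[0,1]^{ld}$ and $z\in S$, let $m_\theta(z)$ be the number of coordinates of $G(z)+\theta$ within $2\Lambda\varepsilon$ of an integer. When $\theta$ is uniformly distributed, the coordinates are counted independently, each with probability at most $4\Lambda\varepsilon$. So $\varepsilon^{-m_\theta(z)}$ has expectation at most $(1+4\Lambda)^{ld}$, and we can fix $\theta$ with
\begin{equation} \label{E-shift}
\sum_{z\in S}\varepsilon^{-m_\theta(z)}\le|S|(1+4\Lambda)^{ld}.
\end{equation}

Attach to each $z\in Z$ the segment $I_z=\{G(z)+\theta+(t,\dots,t):0<t<\varepsilon\}$. For $w\in\Zb^{ld}$ put
$$V_w=\{z\in Z:I_z\text{ meets }w+(0,1)^{ld}\}.$$
The nonempty sets $V_w$ form a finite open cover of $Z$. It refines $\cU^d|_Z$, because $G(V_w)$ has diameter at most $1+\varepsilon$.

Given $z\in Z$, take $z'\in S$ within $\varepsilon$ of $z$. Along $I_z$ each coordinate takes an integer value at most once, and it can do so only if it is counted by $m_\theta(z')$. Hence $I_z$ meets at most $m_\theta(z')+1$ of the open cubes. The cover thus has order at most $\max_Sm_\theta$. By \eqref{E-shift} the lemma holds with $C=l\log(1+4\Lambda)$.
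\end{proof}

\section{Mean dimension and von Neumann-L\"uck rank} \label{S-mdim}

In this section we deduce Theorem~\ref{T-mdim} from the index formula. The notation is that of Section~\ref{SS-mdim}.

Regard $\varphi\in X^d$ as a group homomorphism $\cM_2\to\Tb^d$. For finite sets $B\subseteq\cM_2$ and $F\subseteq\Gamma$, let $\Map(B,F,\delta,\sigma)$ consist of those $\varphi$ with
$$\|\varphi(sc)-\sigma_s\varphi(c)\|_2\le\delta\quad\text{for all }s\in F,\ c\in B.$$
Let $Z(B,F,\delta,\sigma)$ be its image in $Y^d$. We may use these sets in the definitions of Section~\ref{SS-mdim}, taking the infima over $B$ as well. Indeed, list $\cM_2$ as $c_1,c_2,\dots$ and take $\rho_X(x,x')^2=\sum_j2^{-j}|x(c_j)-x'(c_j)|^2$. Then
$$\frac1d\sum_v\rho_X(s\varphi_v,\varphi_{sv})^2=\sum_j2^{-j}\|\varphi(c_j)-\sigma_s\varphi(s^{-1}c_j)\|_2^2,$$
and each norm on the right is at most $1$. So every set in either of the two families $\Map$ contains a set in the other, with parameters independent of $\sigma$.

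For $a\in\cM_1^k$, define a pseudometric on $Y$ by $\vartheta^a(y,y')=\max_j|y(a_j)-y'(a_j)|$. We begin with the lower bound, which comes from the positive subspace of $T_\sigma$.

\begin{lemma} \label{L-lower}
One has $\mdim_{\Sigma,\omega}(Y|X)\ge\vrk(\cM_1|\cM_2)$.
\end{lemma}

\begin{proof}
Let $a\in\cM_1^k$. Take a finite open cover $\cU$ of $Y$ by sets of $\vartheta^a$-diameter at most $1/8$. Let nonempty finite sets $B,F$ and $\delta>0$ be given. By \eqref{E-sup} it suffices to prove
\begin{equation} \label{E-lower}
\lim_{i\to\omega}\frac1{d_i}\cD(\cU^{d_i}|_{Z(B,F,\delta,\sigma_i)})\ge\vrk(a|\cM_2).
\end{equation}

Let $E$ be the subgroup of $\cM_2$ generated by $B$, $FB$ and the entries of $a$. If $E$ is torsion, the right side of \eqref{E-lower} is zero and we are done. Otherwise choose a column $b\in E^n$ which is a basis of $E$ modulo torsion, and let $[c]\in\Zb^{1\times n}$ be the coordinate row of $c\in E$. Since $\Qb$ is divisible, $c\mapsto[c]$ extends to a homomorphism $\cM_2\to\Qb^{1\times n}$.

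Fix an integer $t\ge\sqrt k/\delta$. Let $P$ have rows $[a_j]$, and let $f$ have rows $t([sc]-s[c])$ for $(s,c)\in F\times B$. Then $Pb=a$ and $fb=0$ modulo torsion. By Proposition~\ref{P-index}(1), $\ind(P,f)\ge\vrk(a|\cM_2)$.

Given $\sigma:\Gamma\to\Sym(d)$, let $V$ be the range of $1_{(0,\infty)}(T_\sigma)$. For nonzero $x\in V$ we have $\|\sigma(f)x\|_2<\|Px\|_2$. In particular $\|Px\|_\infty$ is a norm on $V$. Let $K$ be the closed ball of radius $1/4$ for this norm. For $x\in K$ define $\varphi_x\in X^d$ by
$$\varphi_x(c)=[c]x+\Zb^d.$$
This depends continuously on $x$. The vector $\varphi_x(sc)-\sigma_s\varphi_x(c)$ is the reduction modulo $\Zb^d$ of the $(s,c)$ entry of $t^{-1}\sigma(f)x$. Its norm $\|\cdot\|_2$ is at most $\|Px\|_2/t\le\sqrt k/t\le\delta$. Thus $\varphi_x\in\Map(B,F,\delta,\sigma)$.

For $x,x'\in K$ we have $\|Px-Px'\|_\infty\le1/2$, and hence $\|\varphi_x(a)-\varphi_{x'}(a)\|_\infty=\|Px-Px'\|_\infty$. So any finite open refinement of $\cU^d|_{Z(B,F,\delta,\sigma)}$ pulls back to a cover of $K$ by sets of diameter at most $1/8$. By Lemma~\ref{L-ball} its order is at least $\dim V$. Now \eqref{E-lower} follows from Lemma~\ref{L-moments}.
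\end{proof}

The same form gives the upper bound.

\begin{lemma} \label{L-upper}
For every $a\in\cM_1^k$ and $\eta>0$ there is a constant $C$ such that, for all $0<\varepsilon<1$,
$$h^\varepsilon(\vartheta^a|X)\le(\vrk(a|\cM_2)+\eta)|\log\varepsilon|+C.$$
\end{lemma}

\begin{proof}
Take $b$, $P=(I_k\ \ 0)$ and $f\in M_{m,n}(\Zb\Gamma)$ from Proposition~\ref{P-index}(2). Let $|f|$ be the sum of the absolute values of all coefficients of $f$. Let $B$ be the set of entries of $b$, let $F$ be the union of the supports of the entries of $f$, and put $\delta=\varepsilon/(1+|f|)$.

Given $\sigma:\Gamma\to\Sym(d)$, put $Q=1_{[\varepsilon^2,\infty)}(T_\sigma)$. Since $T_\sigma\le P^*P\le1$, we have $T_\sigma\le Q+\varepsilon^2$. That is,
\begin{equation} \label{E-form}
\|Py\|_2^2\le\|\sigma(f)y\|_2^2+\|Qy\|_2^2+\varepsilon^2\|y\|_2^2\quad\text{for all }y\in(\Rb^d)^n.
\end{equation}

Consider a subset of $Z(B,F,\delta,\sigma)$ which is $\varepsilon$-separated for $\vartheta^a_\infty$. Lift each of its points to some $\varphi\in\Map(B,F,\delta,\sigma)$, and lift $\varphi(b)$ to $x\in[0,1)^{nd}$. This gives a set $S$ of the same size, with $\|Px-Px'\|_\infty>\varepsilon$ for distinct $x,x'\in S$. Because $fb=0$,
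$$\|\sigma(f)\varphi(b)\|_2=\|\sigma(f)\varphi(b)-\varphi(fb)\|_2\le|f|\delta\le\varepsilon.$$
So a nearest integer vector $z$ to $\sigma(f)x$ satisfies $\|\sigma(f)x-z\|_2\le\varepsilon$ and $\|z\|_\infty\le|f|$. Also $Qx$ lies in the ball of radius $\sqrt n$ in the range of $Q$. By comparison of volumes, that ball is covered by at most $(3\sqrt n/\varepsilon)^{\rank Q}$ balls of radius $\varepsilon$. Sort the points $x\in S$ according to $z$ and to a ball containing $Qx$. There are at most
$$(2|f|+1)^{md}\,(3\sqrt n)^{nd}\,\varepsilon^{-\rank Q}$$
classes.

For $x,x'$ in one class, \eqref{E-form} gives $\|P(x-x')\|_2^2\le(8+n)\varepsilon^2$. Fix $x'$, and round the coordinates of $P(x-x')/\varepsilon$ down to get $w\in\Zb^{kd}$. By separation, distinct $x$ give distinct $w$. By the Cauchy-Schwarz inequality, $\sum_j|w_j|\le\kappa d$, where $\kappa=k+\sqrt{k(8+n)}$. The size of the class is therefore at most
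$$\sum_{w\in\Zb^{kd}}2^{\kappa d-\sum_j|w_j|}=2^{\kappa d}3^{kd}.$$

Altogether $\log|S|\le(\rank Q)|\log\varepsilon|+Cd$, with $C$ independent of $\varepsilon$ and $\sigma$. Lemma~\ref{L-moments} gives $h^\varepsilon(\vartheta^a|X)\le\ind(P,f)|\log\varepsilon|+C$, and $\ind(P,f)<\vrk(a|\cM_2)+\eta$.
\end{proof}

It remains to choose the metric.

\begin{proof}[Proof of Theorem~\ref{T-mdim}]
Put $r=\vrk(\cM_1|\cM_2)$. Apply Lemma~\ref{L-comparison} to $Z_i(F,\delta)$ and divide by $d_i|\log\varepsilon|$. Pass to the limit in $i$, take the infimum over $F$ and $\delta$, and let $\varepsilon\to0$. Together with Lemma~\ref{L-lower}, this gives
\begin{equation} \label{E-sandwich}
r\le\mdim_{\Sigma,\omega}(Y|X)\le\mdim_{\Sigma,\omega,\rM}(Y,\rho|X)
\end{equation}
for every compatible metric $\rho$ on $Y$.

List $\cM_1$ as $a_1,a_2,\dots$, allowing repetitions. Let $C_k$ be the constant of Lemma~\ref{L-upper} for the column $a^{(k)}$ with entries $a_1,\dots,a_k$ and for $\eta=1/k$. Choose $1>\lambda_1>\lambda_2>\cdots$ tending to $0$ with $|\log\lambda_k|\ge kC_k$. Then
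$$\rho(y,y')=\sup_k\lambda_k|y(a_k)-y'(a_k)|$$
is a translation-invariant compatible metric on $Y$. If $\lambda_{k+1}\le\varepsilon<\lambda_k$, then $\rho(y,y')>\varepsilon$ implies $\vartheta^{a^{(k)}}(y,y')>\varepsilon$. Hence
$$h^\varepsilon(\rho|X)\le h^\varepsilon(\vartheta^{a^{(k)}}|X)\le(r+1/k)|\log\varepsilon|+C_k\le(r+2/k)|\log\varepsilon|.$$
Thus $\mdim_{\Sigma,\omega,\rM}(Y,\rho|X)\le r$. In view of \eqref{E-sandwich}, all the assertions follow.
\end{proof}

\end{document}
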